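\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{compl}[thm]{Complement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Terminal singularities over nonclosed fields]
{Terminal Threefold Singularities\\ over Nonclosed Fields. A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

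Nash \cite{Nash52} asked which manifolds are the real loci of rational
varieties. Koll\'ar approached the 3-dimensional case by running the minimal
model program over $\R$. The program creates terminal singularities, and one
needs their equations over the ground field in order to follow the real points.

Over $\C$ these equations were found by Reid and Mori
\cite{Reid83, Mori85}. Every terminal 3-fold singularity is a cyclic quotient
of a hypersurface, and there is a short list of possibilities. The main theorem
of \cite{Kol98} says that almost the same list is valid over any field $K$ of
characteristic zero. In particular, the group action has no twisted forms. The
purpose of this note is to prove this theorem (\ref{main}) by a more elementary
method. As in \cite{Kol98}, the classification over $\bar K$ is the starting
point.

Koll\'ar builds the hypersurface anew over $K$. He forms the reflexive powers
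of the dualizing sheaf, trivializes one of them, puts an algebra structure on
their sum, identifies this algebra after base change, and then presents it as a
graded hypersurface.

Here I keep the given hypersurface over $\bar K$ and only change its
coordinates. Over $\R$ the recipe is the following. There is a function $T$, a
unit times a Jacobian determinant, such that each coordinate $x_i$ becomes
invariant when multiplied by a suitable power $T^k$. Invariants are functions
on the quotient, so they have real and imaginary parts. The fractions
$$
\operatorname{Re}(x_iT^k)/T^k\quad\mbox{and}\quad
\operatorname{Im}(x_iT^k)/T^k
$$
have no poles, and they supply new coordinates. In these coordinates the real
or the imaginary part of the old equation is the required real equation. Over
any field, $\operatorname{Re}$ and $\operatorname{Im}$ are replaced by the
$K$-linear maps $\bar K\to K$.

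Thus the classification needs no duality, reflexive hulls, base change theorems
or Galois cohomology. The normal forms then come from the single lemma
(\ref{kill}), which replaces the four reduction methods of
\cite[2.5--6]{Kol98}.

The guiding idea is still Koll\'ar's: Jacobians are coefficients of top degree
forms, and the argument works because the canonical class is defined over $K$.
Applying linear functionals to coefficients is an old device from the theory of
fields of definition \cite[Ch.~I]{Weil46}. For quotients of smooth germs,
twisted forms have also been studied through Galois cohomology \cite{Kol22} and
through gerbes \cite{BV22, BVY26}.

Section 2 recovers the index one normal forms \cite[2.8--10]{Kol98}, and
section 3 recovers \cite[3.2, 3.4, 3.5]{Kol98}. The general descent theorem
\cite[3.2]{Kol98} also allows nonnormal hypersurfaces. These play no role in
the classification. For them one lemma still requires duality, and this is
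supplied at the end (\ref{nonnormal}). The topological applications in
\cite[Secs.~4--5]{Kol98} start from the normal forms and are not repeated.

\section{Terminal singularities of index one}

\begin{notation}
Throughout, $K$ has characteristic zero and $\bar K$ is its algebraic closure.
A {\it singularity} over $K$ is a scheme
$X=\Spec K[[v_1,\dots,v_N]]/\mathfrak a$. The same equations in
$\bar K[[v_1,\dots,v_N]]$ define $X_{\bar K}$.

The degree $e$ part of a power series $F$ is written $F_e$, and $F_{\geq e}$
stands for a series with no terms of degree less than $e$.

It saves work to allow a grading from the start. Fix $n\geq 1$ and give each
variable $x_i$ a {\it grade} $w_i\in\Z_n=\Z/n\Z$. A power series $F$ is
{\it homogeneous} if all its monomials have the same grade $w(F)$. Coordinate
changes are required to preserve the grading. Two homogeneous series are
{\it equivalent} if they differ by a coordinate change and multiplication by a
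unit of grade $0$. For $n=1$ this is the usual notion.
\end{notation}

The following lemma is standard. See \cite[Sec.~12]{AGV85} and
\cite[2.6]{Kol98} for weighted versions, and \cite{GP25} for a proof of the
splitting lemma along the same lines.

\begin{lem}\label{kill}
Let $F=F_e+F_{e+1}+\cdots\in K[[x_1,\dots,x_m]]$ be homogeneous. Let $I$ be a
monomial ideal contained in
$(\partial F_e/\partial x_1,\dots,\partial F_e/\partial x_m)$. After a
coordinate change whose linear part is the identity, no monomial of $F$ of
degree $>e$ lies in $I$.
\end{lem}

\begin{proof}
Take $k=e+1,e+2,\dots$ in turn. The sum of the terms of $F_k$ that lie in $I$
can be written as $\sum g_i\,\partial F_e/\partial x_i$, where $g_i$ is a form
of degree $k-e+1$ and grade $w_i$. The substitution $x_i\mapsto x_i-g_i$
removes these terms and changes nothing else in degrees $\leq k$. The composite
of the substitutions converges formally.
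\end{proof}

\begin{cor}\label{split}
Let $F=F_{\geq 2}$ be homogeneous, and assume that the quadratic form
$q=F_2(x_1,\dots,x_k,0,\dots,0)$ has rank $k$. Then $F$ is equivalent to a
series $q+f_{\geq 2}(x_{k+1},\dots,x_m)$.
\end{cor}

\begin{proof}
Completing squares preserves the grading and gives
$F_2=q+q'(x_{k+1},\dots,x_m)$. Now use (\ref{kill}) with $I=(x_1,\dots,x_k)$.
\end{proof}

This is all the normal form theory needed in higher index. In the rest of this
section $n=1$.

\begin{defn}
The {\it Du Val} singularities over $\bar K$ are given by the standard equations
\begin{gather*}
A_k:\ x^2+y^2+z^{k+1},\qquad D_k:\ x^2+y^2z+z^{k-1},\\
E_6:\ x^2+y^3+z^4,\qquad E_7:\ x^2+y^3+yz^3,\qquad E_8:\ x^2+y^3+z^5.
\end{gather*}
A series $F\in K[[x,y,z,t]]$ has {\it type} $cA_k$, $cD_k$ or $cE_k$ if, over
$\bar K$, a general smooth hypersurface through the origin cuts $(F=0)$ in the
corresponding Du Val singularity. By \cite{Reid83}, $(F=0)$ is terminal iff it
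has one of these types and is smooth outside the origin.
\end{defn}

\begin{say}\label{duval}
I use two classical facts about surfaces. Give $x,y,z$ positive rational
weights, and assume that every monomial of $h\in\bar K[[x,y,z]]$ has weight
$\geq 1$.
\begin{enumerate}
\item If the three weights add up to at most $1$, then $(h=0)$ is not Du Val
\cite[4.6]{Reid87}.
\item Assume that the weights give every monomial of one of the standard
equations weight $1$. If the weight $1$ part of $h$ has an isolated
singularity, then $(h=0)$ is Du Val of that type \cite{BW79}.
\end{enumerate}
\end{say}

\begin{thm}\label{hyp}\cite[2.8--10]{Kol98}
If $F\in K[[x,y,z,t]]$ defines a terminal singularity, then it is equivalent
over $K$ to one of the following.
$$
\begin{tabular}{|c|l|l|}
\hline type & equation & condition\\
\hline $cA_0$ & $x$ & \\
\hline $cA_1$ & $ax^2+by^2+cz^2+dt^m$ & $abcd\neq 0$, $m\geq 2$\\
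\hline $cA_{>1}$ & $ax^2+by^2+f_{\geq 3}(z,t)$ & $ab\neq 0$, $f\neq 0$\\
\hline $cD_4$ & $x^2+f_{\geq 3}(y,z,t)$ & $f_3$ has no repeated factor\\
\hline $cD_{>4}$ & $x^2+y^2z+ayt^r+h_{\geq s}(z,t)$ &
   $r\geq 3$, $s\geq 4$, $h_s\neq 0$\\
\hline $cE_6$ & $x^2+y^3+yg_{\geq 3}(z,t)+h_{\geq 4}(z,t)$ & $h_4\neq 0$\\
\hline $cE_7$ & $x^2+y^3+yg_{\geq 3}(z,t)+h_{\geq 5}(z,t)$ & $g_3\neq 0$\\
\hline $cE_8$ & $x^2+y^3+yg_{\geq 4}(z,t)+h_{\geq 5}(z,t)$ & $h_5\neq 0$\\
\hline
\end{tabular}
$$
The third row has type $cA_k$ with $k=\mult_0f-1$. The fifth has type $cD_k$,
with $k=\min\{2r,s+1\}$ for $a\neq 0$ and $k=s+1$ for $a=0$.
\end{thm}

\begin{proof}
If $F_1\neq 0$, take $F$ as a coordinate. So let $F_1=0$. A general section is
given by $t=\alpha x+\beta y+\lambda z+\cdots$. Hence, by (\ref{duval}.1), in
any coordinates $F$ has a monomial of weight $<1$ for each of the weights
$$
\textstyle
(\frac13,\frac13,\frac13,\frac13),\qquad
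(\frac12,\frac14,\frac14,\frac14),\qquad
(\frac12,\frac13,\frac16,\frac16).
$$
The first of these shows that $F_2\neq 0$. Diagonalize $F_2$. If its rank is at
least $2$, then (\ref{split}) gives $ax^2+by^2+cz^2+f(t)$ or
$ax^2+by^2+f_{\geq3}(z,t)$. Here $f\neq 0$ since the singularity is isolated,
and (\ref{kill}) turns a nonzero series in one variable into its lowest term.

If the rank is $1$, we get $x^2+f_{\geq 3}(y,z,t)$, and $f_3\neq 0$ by the
second weights. A cubic has at most one repeated factor, which is therefore
defined over $K$. So we are in the row $cD_4$, or we can assume that $f_3$ is
$y^2z$ or $by^3$.

If $f_3=y^2z$, apply (\ref{kill}) to $f$ with $I=(y^2,yz)$. This gives
$f=y^2z+yg_{\geq3}(t)+h_{\geq4}(z,t)$, and a change of $t$ makes $g=at^r$. We
have $h\neq 0$, since otherwise the $z$-axis is singular.

If $f_3=by^3$, substitute $(b^2x,by)$ for $(x,y)$ and divide by $b^4$ to get
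$b=1$. Then (\ref{kill}) with $I=(y^2)$ gives
$f=y^3+yg_{\geq3}(z,t)+h_{\geq4}(z,t)$. By the third weights, one of
$h_4,g_3,h_5$ is nonzero.

The types are read off from (\ref{duval}.2). A general section of a quadric of
rank $\geq3$ has rank $3$, and a general line meets a reduced plane cubic in
three distinct points. This settles $cA_1$ and $cD_4$. For the weights of the
other asserted types, $z$ is strictly lighter than $x$ and $y$. So the weight
$1$ part of the section is found by putting $t=\lambda z$. In the $cA$ and $cE$
rows it is a standard equation up to nonzero coefficients. In the row
$cD_{>4}$, completing the square in $y$ as in \cite[2.9]{Kol98} turns it into
$x^2+y^2z+c(\lambda)z^{k-1}$. Here $c(\lambda)$ is $h_s(1,\lambda)$, or
$-a^2\lambda^{2r}/4$ with $a\neq0$, or their sum when $s=2r-1$. The sum has
degree $2r$, so $c\neq0$ in each case.
\end{proof}

\section{Terminal singularities of higher index}

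For a homogeneous $F\in K[[x_1,\dots,x_m]]$, write
$$
(F=0)/\tfrac1n(w_1,\dots,w_m)
$$
for the spectrum of the grade $0$ part of $K[[x_1,\dots,x_m]]/(F)$. Over
$\bar K$ this is the quotient by the $\Z_n$-action
$x_i\mapsto\epsilon^{w_i}x_i$, where $\epsilon$ is a primitive $n$th root of
unity.

A singularity $X$ over $K$ is terminal iff $X_{\bar K}$ is. Following
\cite{Kol98}, the complex classification may be taken as the definition of
terminal over $\bar K$.

\begin{thm}\label{mori}\cite{Mori85}, \cite[Sec.~6]{Reid87},
\cite[Sec.~6]{KSB88}
Over $\bar K$, every terminal 3-fold singularity that is not a hypersurface is
a quotient $(F(x,y,z,t)=0)/\frac1n(w_x,w_y,w_z,w_t)$, with $F$ homogeneous, as
in exactly one row of the table.
$$
\begin{tabular}{|c|l|c|l|l|}
\hline name & equation & index & grades & condition\\
\hline $cA/n$ & $xy+f(z,t)$ & $n\geq2$ & $(r,-r,1,0)$ & $(n,r)=1$\\
\hline $cAx/2$ & $x^2+y^2+f_{\geq4}(z,t)$ & $2$ & $(0,1,1,1)$ & \\
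\hline $cAx/4$ & $x^2+y^2+f_{\geq2}(z,t)$ & $4$ & $(1,3,1,2)$ & $f_2(0,1)=0$\\
\hline $cD/2$ & $x^2+f_{\geq3}(y,z,t)$ & $2$ & $(1,0,1,1)$ & type $cD$\\
\hline $cD/3$ & $x^2+f_{\geq3}(y,z,t)$ & $3$ & $(0,2,1,1)$ & $f_3(1,0,0)\neq0$\\
\hline $cE/2$ & $x^2+y^3+f_{\geq4}(y,z,t)$ & $2$ & $(1,0,1,1)$ & \\
\hline
\end{tabular}
$$
Such a quotient is terminal iff the hypersurface $(F=0)$ is terminal.\qed
\end{thm}

The passage from $\bar K$ to $K$ works in all dimensions.

\begin{thm}\label{descent}\cite[3.2]{Kol98}
Let $F\in\bar K[[x_1,\dots,x_m]]$ be a nonzero homogeneous series with
$F(0)=0$. Assume that
\begin{enumerate}
\item the $\Z_n$-action on $(F=0)$ is free outside a closed subset of
codimension $\geq2$, and
\item $d:=w(F)-\sum w_i$ is prime to $n$.
\end{enumerate}
Let $X$ be a singularity over $K$ with
$X_{\bar K}\cong(F=0)/\frac1n(w_1,\dots,w_m)$. Then
$$
X\cong(F^K=0)/\tfrac1n(w_1,\dots,w_m)
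$$
for some homogeneous $F^K\in K[[x_1,\dots,x_m]]$ that is equivalent to $F$ over
$\bar K$.
\end{thm}

\begin{exmp}
The statement in \cite{Kol98} mentions only the fixed points of a generator of
$\Z_n$, but its proof uses (\ref{descent}.1), and it has to be read this way.
To see this, use the representation from an example in \cite[Sec.~3]{BVY26}.
Take $F=x_3$ with the grading $\frac14(1,2,0)$. Then $d=-3$, and a generator
fixes only the origin of $(F=0)$. The invariants are generated by
$x_1^4,x_2^2,x_1^2x_2$. So every real $F^K$ gives the cone $uv=w^2$, and the
real form $u^2+v^2+w^2=0$ is missed.
\end{exmp}

\begin{notation}\label{comp}
In the setting of (\ref{descent}), write $X=\Spec A$ with
$A=K[[v_1,\dots,v_N]]/\mathfrak a$, and put
$$
S=\bar K[[x_1,\dots,x_m]]/(F)=\textstyle\bigoplus_{i\in\Z_n}S_i.
$$
Thus $S$ is finite over $S_0=\bar K[[v_1,\dots,v_N]]/(\mathfrak a)$.

Let $\pi:\bar K\to K$ be any $K$-linear map. Applying $\pi$ to the coefficients
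of a series in the $v_j$ is $K[[v]]$-linear. So it induces a continuous
$A$-linear map $\pi:S_0\to A$, with $\pi(ca)=\pi(c)a$ for $c\in\bar K$ and
$a\in A$. If $\pi(1)=1$, this is a retraction onto the subring $A\subset S_0$.
Every $g\in S_0$ has the following properties.
\begin{enumerate}
\item $g$ lies in the ideal of $S_0$ generated by all the $\pi(g)$.
\item If $bg\in A$ for some $b\in A$ that is a non-zerodivisor of $S$, then
$g\in A$.
\end{enumerate}
For (1), choose a $K$-basis $c_j$ of the span of the coefficients of $g$ in
degrees $<l$, and dual functionals $\pi_j$. Then $g\equiv\sum c_j\pi_j(g)$
modulo $(v_1,\dots,v_N)^l$. This holds for every $l$, and ideals of $S_0$ are
closed. For (2), take $\pi(1)=1$. Then $bg=\pi(bg)=b\pi(g)$.
\end{notation}

The proof rests on the following supply of functions of grade $d$.

\begin{lem}\label{jac}
There is a nonempty set $\cJ\subset S_d$ of non-zerodivisors of $S$ such that
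\begin{enumerate}
\item the ratio of any two members of $\cJ$ is a ratio of two elements of $A$,
and
\item no height one prime of $S$ contains $\cJ$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $S$ is normal, as it is for terminal singularities. The remaining
case is (\ref{nonnormal}).

For $g\in S$, let $\nabla g\in S^m$ be the gradient, with respect to the $x_i$,
of a power series representing $g$. It is well defined up to multiples of
$\nabla F$. Let $\cJ$ consist of those Jacobians
$$
\det(\nabla F,\nabla a_1,\dots,\nabla a_{m-1}),\qquad a_j\in A,
$$
that are not zero. They have grade $w(F)-\sum w_i=d$.

By Noether normalization, $A$ is finite over a subring
$K[[u_1,\dots,u_{m-1}]]$. For $a\in A$, take a nonzero polynomial $p(u,Y)$
over this subring, of least degree in $Y$, with $p(u,a)=0$. Differentiating
gives
$$
\frac{\partial p}{\partial Y}(u,a)\,\nabla a\equiv
-\sum_j\frac{\partial p}{\partial u_j}(u,a)\,\nabla u_j \pmod{\nabla F}.
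$$
All the coefficients are in $A$, and the one on the left is nonzero. So every
Jacobian is $\det(\nabla F,\nabla u_1,\dots,\nabla u_{m-1})$ times a ratio of
elements of $A$. This proves (1).

Let $\fp\subset S$ be a prime of height $\leq1$, with residue field $\kappa$.
The grades of the variables $x_i\notin\fp$ generate $\Z_n$, since otherwise a
nontrivial group element fixes $V(\fp)$ pointwise. So there is a monomial
$\mu\notin\fp$ of grade $-1$.

Let $W\subset\kappa^m$ be the span of $\nabla F,\nabla v_1,\dots,\nabla v_N$.
By the chain rule, $W$ contains the gradient of every element of $S_0$. From
$\mu^n\in S_0$ we get $\nabla\mu\in W$. From $x_i\mu^{w_i}\in S_0$, where
$0\leq w_i<n$, we then get $\nabla x_i\in W$. Thus $W=\kappa^m$. Since $S$ is
regular at $\fp$, the Jacobian criterion shows that $\nabla F\neq0$ in
$\kappa^m$. So $\nabla F$ and some $m-1$ of the $\nabla v_j$ form a basis, and
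their determinant is not in $\fp$.
\end{proof}

\begin{proof}[Proof of (\ref{descent})]
Fix $J\in\cJ$.

\smallskip
{\it Step 1. For $k\geq0$, every $\pi$ maps $S_0\cap J^kS$ to itself.}

Let $sJ^k\in S_0$ with $s\in S$, so that $s$ has grade $-kd$. For $J'\in\cJ$,
write $J'/J=a/b$ with $a,b\in A$. Applying the $A$-linear map $\pi$ to
$a^k\cdot sJ^k=b^k\cdot sJ'^k$ gives
$$
\frac{\pi(sJ^k)}{J^k}=\frac{\pi(sJ'^k)}{J'^k}.
$$
By (\ref{jac}.2) this fraction is regular at every height one prime. A
hypersurface satisfies Serre's depth condition, so the fraction lies in $S$.

\smallskip
{\it Step 2. The function $T$.}

By Step 1, $\pi(J^n)=e_\pi J^n$ with $e_\pi\in S_0$. By (\ref{comp}.1) the
$e_\pi$ generate the unit ideal, so one of them, say $e$, is a unit. It has an
$n$th root in $S_0$, which is complete with residue field $\bar K$. Put
$T=e^{1/n}J$. Then $T^n\in A$.

Call $s\in S_i$ {\it rational} if $sT^k\in A$, where $k\geq0$ satisfies
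$i+kd\equiv0\pmod n$. Such a $k$ exists and is unique modulo $n$ by
(\ref{descent}.2). Its choice does not matter, by $T^n\in A$ and
(\ref{comp}.2). Products of rational elements are rational.

\smallskip
{\it Step 3. The coordinates.}

For each $i$, take the least $k\geq0$ with $w_i+kd\equiv0\pmod n$, and set
$$
x_{i,\pi}=\pi(x_iT^k)/T^k.
$$
By Step 1 these lie in $S_{w_i}$, and they are rational. They vanish at the
origin: for $w_i\neq0$ because of their grade, and for $w_i=0$ because then
$x_{i,\pi}=\pi(x_i)$. By (\ref{comp}.1), $x_i$ lies in the ideal they generate.

Lift the $x_{i,\pi}$ to homogeneous power series. Together with $F$, the lifts
generate the maximal ideal $\fm$ of $\bar K[[x_1,\dots,x_m]]$. So some $m$ of
these generators form a coordinate system. They give a homogeneous basis of
$\fm/\fm^2$, hence their grades are $w_1,\dots,w_m$ in some order. Passing to
these coordinates replaces $F$ by an equivalent series. We may therefore assume
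that the image of every $x_i$ in $S$ is rational.

\smallskip
{\it Step 4. The equation.}

For $G\in\bar K[[x_1,\dots,x_m]]$, let $G^\pi\in K[[x_1,\dots,x_m]]$ be
obtained by applying $\pi$ to the coefficients. If $G$ is homogeneous and
$w(G)+kd\equiv0\pmod n$, then
$$
\pi(GT^k)=G^\pi T^k\quad\mbox{in $S$.}\eqno(*)
$$
Indeed, this holds for each term of $G$ since monomials are rational, and $\pi$
is continuous.

Taking $G=F$ in $(*)$ shows that $F$ divides $F^\pi$. Choose $\pi$ to be
nonzero on some coefficient of lowest degree in $F$. Then $F^K:=F^\pi$ has the
same multiplicity and grade as $F$, so it is $F$ times a unit of grade $0$.

Finally take $\pi$ with $\pi(1)=1$. The map $K[[x_1,\dots,x_m]]/(F^K)\to S$ is
injective, because $G=HF^K$ with $G$ over $K$ implies $G=H^\pi F^K$. By $(*)$
with $k=0$, the image of its grade $0$ part is $\pi(S_0)=A$.
\end{proof}

The classification over $K$ is now a matter of linear algebra.

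\begin{thm}\label{main}\cite[3.4]{Kol98}
Let $X$ be a terminal 3-fold singularity over a field $K$ of characteristic
zero. Then $X$ is isomorphic over $K$ either to a hypersurface listed in
(\ref{hyp}) or to one of the following quotients, where $a,b\in K^*$.
$$
\begin{tabular}{|c|l|c|l|l|}
\hline name & equation & index & grades & condition\\
\hline $cA/2$ & $ax^2+by^2+f(z,t)$ & $2$ & $(1,1,1,0)$ & \\
\hline $cA/n$ & $xy+f(z,t)$ & $n\geq3$ & $(r,-r,1,0)$ & $(n,r)=1$\\
\hline $cAx/2$ & $ax^2+by^2+f_{\geq4}(z,t)$ & $2$ & $(0,1,1,1)$ & \\
\hline $cAx/4$ & $ax^2+by^2+f_{\geq2}(z,t)$ & $4$ & $(1,3,1,2)$ & $f_2(0,1)=0$\\
\hline $cD/2$ & $x^2+f_{\geq3}(y,z,t)$ & $2$ & $(1,0,1,1)$ & type $cD$\\
\hline $cD/3$ & $x^2+f_{\geq3}(y,z,t)$ & $3$ & $(0,2,1,1)$ & $f_3(1,0,0)\neq0$\\
\hline $cE/2$ & $x^2+y^3+f_{\geq4}(y,z,t)$ & $2$ & $(1,0,1,1)$ & \\
\hline
\end{tabular}
$$
\end{thm}

\begin{compl}\cite[3.5]{Kol98}
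An equation in the table gives a terminal quotient iff it is homogeneous and
defines a terminal hypersurface. No singularity occurs in two rows.
\end{compl}

\begin{proof}
If $X_{\bar K}$ is a hypersurface, use (\ref{descent}) with $n=1$ and then
(\ref{hyp}). Otherwise $X_{\bar K}$ is given by some $F$ in (\ref{mori}). In
each row three of the four grades are prime to $n$, so the action is free
outside a coordinate axis. Also $d\equiv-1\pmod n$ in each row. So
(\ref{descent}) gives an equation $G=F^K$ for $X$, with the same grades.

If $G_1\neq0$, we are in the row $cA/n$ and $G_1$ is a multiple of $t$. Take
$G-xy$ as the new coordinate $t$, or $G-x^2-y^2$ if $n=2$.

Assume now that $G_1=0$. Over $\bar K$, the forms $G_2$ and $F_2$ differ by a
scalar and a linear substitution that preserves the grading. We make linear
changes over $K$ as follows, and then apply (\ref{split}).

\smallskip
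$cA/2$. The form $G_2(x,y,z,0)$ has rank $\geq2$. Diagonalize it and split off
$ax^2+by^2$.

\smallskip
$cA/n$, $n\geq3$. The grades $r$ and $-r$ are different, and $G_2$ contains the
product of two variables with these grades. After permuting variables of equal
grade and rescaling, $G_2(x,y,0,0)=xy$. Split this off.

\smallskip
$cAx/2$. Here $G_2$ is $ax^2$ plus a rank one form in $y,z,t$, which we make
$by^2$. After splitting, $f(z,t)$ has no quadratic terms, and cubic terms have
the wrong grade.

\smallskip
$cAx/4$. Here $G_2=q(x,z)+by^2$ with $q\neq0$ and $b\neq0$. Diagonalize $q$ and
split off $ax^2+by^2$. The monomial $t^2$ has the wrong grade, so $f_2(0,1)=0$.

\smallskip
$cD/2$, $cD/3$, $cE/2$. Here $G_2=a\ell^2$, where $\ell$ is a linear form over
$K$ with the grade of $x$. Take $\ell$ as $x$, divide by $a$ and split, to get
$x^2+f_{\geq3}(y,z,t)$. The cubic $f_3$ is the restriction of $G_3$ to the
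kernel of $G_2$. An equivalence changes this restriction only by a scalar and a
linear substitution that preserves the grading. In the last two rows $y$ is the
only variable of its grade. Hence $f_3(1,0,0)\neq0$ for $cD/3$, and $f_3=by^3$
with $b\neq0$ for $cE/2$. In the latter case substitute $(b^2x,by)$ for $(x,y)$
and divide by $b^4$.

\smallskip
Over $\bar K$, a linear change of $x,y$ turns each row into the corresponding
row of (\ref{mori}). This gives the complement.
\end{proof}

\begin{say}[Nonnormal hypersurfaces]\label{nonnormal}
To have (\ref{descent}) for every $F$, it remains to prove (\ref{jac}) without
normality. The Jacobians may now vanish along a divisor. I replace them by
elements of the dualizing module, whose identification with $S_d$ is also the
first step of Koll\'ar's proof.

Let $P=K[[u_1,\dots,u_{m-1}]]\subset A$ be a Noether normalization. Put
$\bar P=\bar K[[u_1,\dots,u_{m-1}]]$ and $M=\Hom_P(A,P)$. The ring $S$ is
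Cohen--Macaulay, hence free over $\bar P$. In characteristic zero, the socle of
an Artinian complete intersection is spanned by the Jacobian of its equations
\cite{SS75}. So the socle of $S/(u_1,\dots,u_{m-1})$ is a line of grade $d$. By
Nakayama's lemma, $\Hom_{\bar P}(S,\bar P)$ is generated over $S$ by one
element of grade $-d$. It is free, as one sees by comparing ranks over
$\bar P$. Since $S_0=A\otimes_P\bar P$ and $\bar P$ is flat over $P$, taking
grade $0$ parts gives
$$
M\otimes_AS_0\cong\Hom_{\bar P}(S_0,\bar P)\cong S_d.
$$

View $M$ as a submodule of $S_d$. Let $\cJ$ be the set of its elements that lie
in no minimal prime of $S$; these are non-zerodivisors. The powers of the
monomial $\mu$ in the proof of (\ref{jac}) show that no prime of height $\leq1$
contains $S_d$. Hence none contains $M$. Since $K$ is infinite, $\cJ$ spans
$M$, and (\ref{jac}.2) follows.

For $J,J'\in\cJ$, consider the ideal $\mathfrak b=\{b\in A:bJ'\in AJ\}$. By
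flatness, $\mathfrak bS_0=\{b\in S_0:bJ'\in S_0J\}$, and this contains $J^n$.
So $\mathfrak b$ lies in no minimal prime of $S$. By prime avoidance it
contains a non-zerodivisor of $S$, which gives (\ref{jac}.1).\qed
\end{say}

\end{document}
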